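\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\title{End spaces and efficient tree-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ord}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\begin{abstract}
We determine which sets of ends of an infinite graph can be distinguished efficiently, that is, by separators of minimum size, in a tree-decomposition of finite adhesion. There are exactly two obstructions: either two vertices are forced apart by minimum separators of unbounded size, or the closure of the set in a natural ultrametric cannot be distinguished at all.

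We also characterise the sets of pairs of ends that a tree-decomposition of finite adhesion can distinguish, and the metrizable subspaces of end spaces. Together, these results answer the five problems posed by Koloschin, Krill and Pitz.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the ends of an infinite graph can be told apart by a single tree-decomposition that contains, for every two of them, a separator of the least possible size.

Throughout, $G$ is a connected graph with vertex set $V$ and end space $\Omega$. For a finite set $X\subseteq V$ and an end $a$, let $C(X,a)$ be the component of $G-X$ in which the rays of $a$ have their tails. The set $X$ \emph{separates} two ends $a,b$ if $C(X,a)\neq C(X,b)$. We write $\kappa(a,b)$ for the least size of such a set, and call the separators of this size \emph{efficient}. We put $\kappa(a,a)=\infty$. The \emph{boundary} $\partial U$ of a set $U\subseteq V$ consists of the ends $a$ such that $C(X,a)$ meets $U$ for every finite $X$.

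A tree-decomposition $\cT=(T,(V_t)_{t\in T})$ of $G$ has \emph{finite adhesion} if $X_e:=V_s\cap V_t$ is finite for all edges $e=st$ of $T$. In this case every end $a$ of $G$ orients all edges of $T$ towards one node or one end of $T$, denoted by $f_\cT(a)$. We say that $\cT$ \emph{distinguishes} $a$ and $b$ if $f_\cT(a)\neq f_\cT(b)$. It does so \emph{efficiently} if some edge $e$ between $f_\cT(a)$ and $f_\cT(b)$ has $|X_e|=\kappa(a,b)$. A set $\Psi\subseteq\Omega$ \emph{can be \textnormal{[}efficiently\textnormal{]} distinguished} if one tree-decomposition of finite adhesion [efficiently] distinguishes every two of its ends. If $f_\cT\colon\Omega\to V(T)\cup\Omega(T)$ is bijective, then $\cT$ \emph{represents} $\Omega$. The \emph{boundary} of $\cT$ is $f_\cT^{-1}[\Omega(T)]$, and $\cT$ \emph{displays} this set if $f_\cT$ maps it bijectively onto $\Omega(T)$.

Koloschin, Krill and Pitz \cite{KKP} proved that a non-empty $\Omega$ can be distinguished if and only if it can be represented, and that this happens precisely when $V$ is a countable union of sets whose closures are scattered of finite Cantor--Bendixson rank. They also showed that the displayable sets of ends are the $G_\delta$-sets of ends in the space $|G|$ consisting of $G$ and its ends. Albrechtsen, Pitz and Schaut \cite{APS} have since displayed these sets by linked tree-decompositions. Five problems were left open in \cite{KKP}. They ask which sets of ends can be distinguished, which can be efficiently distinguished, which bipartitions of $\Omega$ can be distinguished, which subspaces $\Psi\subseteq\Omega$ are (completely) metrizable, and which of the subspaces $|G|_\Psi=G\cup\Psi$ of $|G|$ are metrizable.

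The question about efficiency has received the most attention. Every graph has a nested set of separations that efficiently distinguishes its ends, by a theorem of Carmesin \cite{Carmesin}; see also \cite{CHM,EKT}. Such a set need not come from a tree-decomposition, and there are even locally finite graphs whose ends cannot be efficiently distinguished \cite{AJKP2,CHM,EKT}. On the positive side, Jacobs and Knappe \cite{JK} obtained efficient tree-decompositions for locally finite graphs without thick ends. Albrechtsen, Jacobs, Knappe and Pitz \cite{AJKP} obtained them for all graphs without a half-grid minor.

Our first main result gives a necessary and sufficient condition, for all graphs and all sets of ends. Let us say that $\Psi\subseteq\Omega$ \emph{tears} two vertices $u,v$ if for every $n\in\NN$ there are distinct $a,b\in\Psi$ with $\kappa(a,b)>n$ such that \emph{every} efficient $a$--$b$ separator $X$ satisfies $u\in C(X,a)$ and $v\in C(X,b)$. Further, let
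\[
\Psi^*:=\{\omega\in\Omega\colon \sup\nolimits_{a\in\Psi}\kappa(a,\omega)=\infty\}
\]
be the closure of $\Psi$ in the ultrametric $2^{-\kappa}$.

\begin{thm}\label{thm_main}
For every connected graph $G$ and every $\Psi\subseteq\Omega$, the following are equivalent:
\begin{enumerate}
\item $\Psi$ can be efficiently distinguished.
\item $V$ is the union of sets $U_0\subseteq U_1\subseteq\cdots$ such that any distinct $a,b\in\Psi$ with $\kappa(a,b)>n$ have an efficient separator $X$ for which $C(X,a)$ or $C(X,b)$ avoids $U_n$.
\item $\Psi$ tears no two vertices, and $\Psi^*$ can be distinguished.
\item $\Psi$ tears no two vertices, and $V$ is a countable union of sets $U$ such that $\partial U\cap\Psi^*$ is scattered.
\end{enumerate}
If $\Psi=\Omega\neq\emptyset$, these are also equivalent to:
\begin{enumerate}[resume]
\item Some tree-decomposition of finite adhesion represents $\Omega$ and efficiently distinguishes it.
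\end{enumerate}
\end{thm}

Closed sets of ends satisfy $\Psi^*=\Psi$. So in the main theorem of \cite{KKP} one can ask for efficiency exactly when no two vertices are torn, and (5) then provides an analogue for ends of the trees of Gomory and Hu \cite{GH}. For countable graphs, and more generally for graphs with a normal spanning tree, torn vertices are the only obstruction (Corollary~\ref{cor_nst}). In general, neither half of (3) implies the other, and $\Psi^*$ cannot be replaced by $\Psi$ (Section~\ref{sec_examples}).

The substance of Theorem~\ref{thm_main} lies in $(3)\Rightarrow(2)\Rightarrow(1)$. Refining a tree-decomposition successively by separators of size $1,2,3,\dots$ may fail in the limit. We instead choose separators of all sizes at once. For each pair of ends we consider the smallest efficient side around either end, and a well-order of $V$ decides which of the two to use. The chosen sides turn out to be nested. Pairs for which the required smallest side does not exist are then handled by a maximality argument.

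Our second main result removes the restriction to the full end space from the theorem of \cite{KKP}, and allows us to prescribe arbitrarily which pairs are to be distinguished. Let $\cP$ be a set of pairs of distinct ends. A set of ends is \emph{$\cP$-free} if it includes no pair from $\cP$. It is \emph{$\cP$-scattered} if each of its non-empty subsets has a non-empty, relatively open, $\cP$-free subset.

\begin{thm}\label{thm_pairs}
For every connected graph $G$ and every set $\cP$ of pairs of its ends, the following are equivalent:
\begin{enumerate}
\item Some tree-decomposition of finite adhesion distinguishes all pairs in $\cP$.
\item $V$ is a countable union of sets with $\cP$-scattered boundary.
\item $V$ is a countable union of sets $U$ such that, for each of them, $\kappa$ is bounded on the pairs from $\cP$ that lie in $\partial U$.
\end{enumerate}
Moreover, the tree-decomposition in \textnormal{(1)} can be chosen to display a given set $\Phi\subseteq\Omega$ if and only if the sets in \textnormal{(2)} can be chosen so that their boundaries have union $\Omega\setminus\Phi$.
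\end{thm}

The proof of $(2)\Rightarrow(1)$ follows the strategy of \cite[\S\S6 and 9]{KKP}, which combines envelopes with rayless normal trees. Taking for $\cP$ all pairs from $\Psi$, or all pairs across a bipartition, answers two more of the five problems.

\begin{cor}\label{cor_sets}
A set $\Psi\subseteq\Omega$ can be distinguished if and only if $V$ is a countable union of sets $U$ such that $\partial U\cap\Psi$ is scattered.

For a bipartition $\Omega=\Omega_1\sqcup\Omega_2$, there is a tree-decomposition $\cT$ of finite adhesion with $f_\cT[\Omega_1]\cap f_\cT[\Omega_2]=\emptyset$ if and only if $V$ is a countable union of sets $U$ such that $\partial U$ has no non-empty subset in which both $\Omega_1$ and $\Omega_2$ are dense.
\end{cor}

The bipartition that motivated this question in \cite{KKP} is the one into thin and thick ends. Example~\ref{ex_thin} shows that it cannot always be distinguished. The remaining two problems have the following answers.

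\begin{thm}\label{thm_metric}
Let $G$ be a connected graph and $\Psi\subseteq\Omega$.
\begin{enumerate}
\item $\Psi$ is metrizable if and only if every closed subset of $\Psi$ is $G_\delta$ in $\Psi$.
\item $\Psi$ is completely metrizable if and only if it is metrizable and $G_\delta$ in its closure.
\item $|G|_\Psi$ is metrizable if and only if $\Psi$ is a subset of a displayable set of ends.
\end{enumerate}
\end{thm}

Here (1) rests on the representation theorem of Kurkofka and Pitz \cite{KP}, and (3) is a short consequence of \cite{KKP}. We prove (2) directly, but it can also be obtained by combining \cite{KMP} with the facts that closed subspaces \cite{Pitz} and $G_\delta$-subspaces \cite{ABGM} of end spaces are end spaces.

Unlike the tree-decompositions in \cite{JK}, ours depend on choices. We leave the following open.

\begin{problem}
Which graphs have a tree-decomposition of finite adhesion that efficiently distinguishes their ends and is invariant under all automorphisms?
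\end{problem}

\section{Preliminaries}

\subsection{Ends and regions}
Our terminology is that of \cite{Diestel}. Numbers of results in \cite{KKP} refer to its arXiv version. For $U\subseteq V$ let $N(U)$ be the set of neighbours of $U$ outside $U$, and let $N[U]=U\cup N(U)$. The \emph{order} of $U$ is $\ord U=|N(U)|$. If the order is finite, then $a\in\partial U$ if and only if the rays of $a$ have tails in $U$, and we say that $a$ \emph{lives in} $U$.

A \emph{region} is a non-empty connected set of vertices of finite order. The boundaries of regions form a clopen base for $\Omega$. As in \cite{APS}, two regions $C,D$ \emph{touch} if $D$ meets $N[C]$. They are \emph{nested} if one includes the other or they do not touch, and otherwise they \emph{cross}. We often use that
\begin{equation}\label{eq_nested}
\text{if a region $D$ avoids $N(C)$, then either $D\subseteq C$ or $D$ does not touch $C$.}
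\end{equation}
In particular, each of two crossing regions meets the neighbourhood of the other.

Sets $C,D$ of finite order satisfy the familiar inequalities
\begin{equation}\label{eq_sub}
\ord{C\cap D}+\ord{C\cup D}\le\ord C+\ord D,\qquad
\ord{C\setminus N[D]}+\ord{D\setminus N[C]}\le\ord C+\ord D.
\end{equation}
Indeed, in either case the two neighbourhoods counted on the left are subsets of $N(C)\cup N(D)$, and their common vertices lie in $N(C)\cap N(D)$.

\begin{lemma}\label{lem_chains}
Let $C_0,C_1,\dots$ be regions of bounded order.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $C_0\supsetneq C_1\supsetneq\cdots$, then $\bigcap_i C_i=\emptyset$.
\item If $C_0\subsetneq C_1\subsetneq\cdots$, then for all large $i$, every component $D$ of $G-N(C_i)$ with $N(D)=N(C_i)$ is included in $\bigcup_j C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $C$ is a component of $G[\bigcap_i C_i]$. Every vertex of $N(C)$ lies in $N(C_i)$ for all large $i$. As the orders are bounded, $N(C)$ is finite, and $N(C)\subseteq N(C_i)$ for large $i$. Then the connected set $C_i\supseteq C$ avoids $N(C)$. So $C_i=C$ for all large $i$, a contradiction.

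(ii) Let $C=\bigcup_j C_j$. As before, $N(C)\subseteq N(C_i)$ for large $i$. Since $C$ is connected and $C_i\neq C$, some $x\in C$ lies in $N(C_i)$. Now $D$ contains a neighbour of $x$ and avoids $N(C)$, so $D\subseteq C$.
\end{proof}

\subsection{The connectivity metric}
A set that separates $a$ from $c$ separates any end $b$ from one of them. Hence $\kappa(a,c)\ge\min\{\kappa(a,b),\kappa(b,c)\}$, and $2^{-\kappa}$ is an ultrametric on $\Omega$. Its topology is at least as fine as that of the end space. We speak of \emph{$\kappa$-convergence} when we refer to this metric; all other topological terms refer to the end space.

The metric is complete. Indeed, let $(a_i)$ be a Cauchy sequence. For every $k$ there is an index from which on $C(X,a_i)$ is constant for all $X$ with $|X|\le k$. The eventual values $d(X)$ satisfy $d(X')\subseteq d(X)$ for $X\subseteq X'$. By the theorem of Diestel and K\"uhn \cite{DK} that every such map comes from an end, there is an end $\omega$ with $d(X)=C(X,\omega)$ for all finite $X$. Then $\kappa(a_i,\omega)\to\infty$.

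\subsection{Envelopes and normal trees}
A set $S\subseteq V$ has \emph{finite adhesion} if all components of $G-S$ are regions. The ends that live in one of these components are then exactly those outside $\partial S$. We use the following two results.

\begin{thm}[{\cite[Theorem~5.1]{KKP}}]\label{thm_envelope}
For every $U\subseteq V$ and every closed $Z\subseteq\Omega$ there is a set $S\supseteq U$ of finite adhesion with $\partial S=\partial U\cup Z$.
\end{thm}

\begin{thm}[Kurkofka, Melcher and Pitz \cite{KMP}]\label{thm_rnt}
For every open cover of $\Omega\ne\emptyset$ there is a set $S\subseteq V$ of finite adhesion with $\partial S=\emptyset$, namely the vertex set of a rayless normal tree, such that the boundary of each component of $G-S$ is included in a member of the cover.
\end{thm}

\begin{lemma}\label{lem_partition}
Let $D$ be a region, let $\cO$ be a family of open subsets of $\Omega$ with union $O$, and let $U\subseteq V$ satisfy $\partial U\cap O=\emptyset$. Then there is a family $\cD$ of pairwise non-touching regions in $D\setminus U$ whose boundaries partition $\partial D\cap O$ and are each included in a member of $\cO$.
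\end{lemma}

\begin{proof}
By Theorem~\ref{thm_envelope} there is a set $S\supseteq U\cup N(D)$ of finite adhesion with $\partial S=\Omega\setminus O$. The non-empty boundaries of the components $H\subseteq D$ of $G-S$ partition $\partial D\cap O$. As $N(H)$ is finite, we may identify $\partial H$ with the end space of $G[H]$. Apply Theorem~\ref{thm_rnt} in each such $G[H]$ to the cover induced by $\cO$, and let $\cD$ consist of the resulting components with non-empty boundary.
\end{proof}

\section{Tree-decompositions}

A family of regions is \emph{nested} if its members are pairwise nested. It is \emph{point-finite} if every vertex lies in only finitely many of them. Let $\cN$ be such a family with $V\in\cN$. Ordered by reverse inclusion, $\cN$ is the node set of a tree $T$ with root $V$. For $C\in\cN$ put
\[
V_C:=N[C]\setminus\bigcup\{D\in\cN\colon D\subsetneq C\},
\]
and let $\cT(\cN)=(T,(V_C)_{C\in\cN})$.

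\begin{lemma}\label{lem_td}
$\cT(\cN)$ is a tree-decomposition of finite adhesion, in which the edge from $C$ to its parent induces the separation $\{V\setminus C,N[C]\}$. It displays its boundary.
\end{lemma}

\begin{proof}
Let $C_v$ be the smallest member of $\cN$ containing the vertex $v$. Then $v\in V_C$ if and only if $C=C_v$ or $v\in N(C)$. Suppose that $v\in N(C)$, and let $D$ be the parent of $C$. Either $v\in N(D)$, or $v\in D$. In the second case $D=C_v$, because the other children of $D$ do not touch $C$. So the nodes whose parts contain $v$ form a subtree with lowest node $C_v$. If $uv$ is an edge of $G$, then $C_u$ and $C_v$ touch, so $C_u\subseteq C_v$ say, and $u,v\in V_{C_u}$. Thus we have a tree-decomposition, and the same description of the parts gives the induced separations.

The strict upper side $C$ of each of these separations is connected and non-empty. By \cite[Lemma~3.1]{KKP}, every rooted tree-decomposition of finite adhesion with this property displays its boundary, even homeomorphically.
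\end{proof}

So $\cT(\cN)$ distinguishes two ends if and only if exactly one of them lives in some $C\in\cN$. An end is mapped to the smallest member of $\cN$ in which it lives if there is one, and lies in the boundary of $\cT(\cN)$ otherwise.

Now let $\cT$ be any rooted tree-decomposition of finite adhesion. The \emph{order} of an edge $e$ of $T$ is $|X_e|$. Let $T'$ be a subtree of $T$ containing the root, and let $U$ be the union of its parts. Then
\begin{equation}\label{eq_subtree}
\text{if an end $a$ orients an edge $e\notin E(T')$ away from the root, then $C(X_e,a)$ avoids $U$.}
\end{equation}
Hence $f_\cT$ maps $\partial U$ to nodes and ends of $T'$. Conversely, if $f_\cT(a)$ is a node $t$, then no ray of $a$ avoids $V_t$, and so $a\in\partial V_t$. We write $T[n]$ for the subtree of nodes that can be reached from the root along edges of order at most $n$. These subtrees increase and exhaust $T$.

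\section{Cores}\label{sec_cores}

For distinct ends $a,b$, let $\cR(a,b)$ be the set of regions $C(X,a)$ with $X$ an efficient $a$--$b$ separator. These are the regions of order $\kappa(a,b)$ in which $a$ lives and $b$ does not. We call a region \emph{efficient} if it belongs to some $\cR(a,b)$. For $C\in\cR(a,b)$, the \emph{opposite} region $C(N(C),b)$ lies in $\cR(b,a)$ and has the same neighbourhood as $C$.

If $U$ has finite order, and $a$ lives in $U$ while $b$ does not, then $\ord U\ge\kappa(a,b)$. In the case of equality, $U$ includes the member $C(N(U),a)$ of $\cR(a,b)$. This gives the usual uncrossing rules.

\begin{lemma}\label{lem_uncross}
Let $C\in\cR(a,b)$ and $D\in\cR(c,d)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $a\in\partial D$ and $d\notin\partial C$, then $C\cap D$ includes a member of $\cR(a,b)$.
\item If $c\in\partial C$ and $b\notin\partial D$, then $C\cup D$ is a member of $\cR(a,b)$.
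\item If $a\notin\partial D$ and $c\notin\partial C$, then $C\setminus N[D]$ includes a member of $\cR(a,b)$.
\item If $d\in\partial C$ and $b\in\partial D$, then $C$ includes a member of $\cR(d,c)$, and $D$ includes a member of $\cR(b,a)$.
\end{enumerate}
In each case, the members found have their neighbourhoods in $N(C)\cup N(D)$.
\end{lemma}

\begin{proof}
In (i), $c$ lives in $C\cup D$ and $d$ does not. So $\ord{C\cup D}\ge\ord D$, and $\ord{C\cap D}\le\ord C$ by \eqref{eq_sub}. Moreover, $a$ lives in $C\cap D$ and $b$ does not. In (ii) and (iii) we argue in the same way, starting from $\ord{C\cap D}\ge\ord D$ and from $\ord{D\setminus N[C]}\ge\ord D$, respectively. In (iv), the ends $d,c$ give $\ord{C\setminus N[D]}\ge\ord D$, and the ends $b,a$ give $\ord{D\setminus N[C]}\ge\ord C$. By \eqref{eq_sub}, both are equalities.
\end{proof}

The \emph{core} of the ordered pair $(a,b)$ is
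\[
K(a,b):=\bigcap\cR(a,b).
\]
Note that $K(a,b)$ and $K(b,a)$ are disjoint. In this notation, $\Psi$ tears $u$ and $v$ if there are $a,b\in\Psi$ with arbitrarily large $\kappa(a,b)$ such that $u\in K(a,b)$ and $v\in K(b,a)$.

By Lemma~\ref{lem_uncross}(i), any two members of $\cR(a,b)$ include a common third. So either $K(a,b)$ is the least member of $\cR(a,b)$, or $\cR(a,b)$ contains an infinite strictly descending sequence. In the second case $K(a,b)=\emptyset$ by Lemma~\ref{lem_chains}(i), and we call $(a,b)$ \emph{degenerate}. Every finite set is then avoided by some member of $\cR(a,b)$. Hence, by \eqref{eq_nested},
\begin{equation}\label{eq_deg}
\text{if $(a,b)$ is degenerate, every region in which $a$ lives includes a member of $\cR(a,b)$.}
\end{equation}
In particular, $\kappa(a,x)\le\kappa(a,b)$ then holds for all ends $x\neq a$.

For the rest of this section we fix an arbitrary well-order of $V$. A region $C$ is \emph{late} if $G-N(C)$ has a component $D$ with $N(D)=N(C)$ and $\min D<\min C$.

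\begin{lemma}\label{lem_late}
In a nested family of late regions of bounded order, every vertex lies in only finitely many members.
\end{lemma}

\begin{proof}
The members containing a given vertex form a chain. If this chain is infinite, it contains a strictly monotone sequence $(C_i)$, which is ascending by Lemma~\ref{lem_chains}(i). Let $C$ be its union. For large $i$ we have $\min C_i=\min C$, and by Lemma~\ref{lem_chains}(ii) the component witnessing that $C_i$ is late lies in $C$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem_small}
If $(a,b)$ is degenerate, then there is $C\in\cR(a,b)$ such that all members of $\cR(a,b)$ inside $C$ are late.
\end{lemma}

\begin{proof}
Write $D^*$ for the opposite of $D\in\cR(a,b)$. If $D\subseteq C$ are both in $\cR(a,b)$, then $C^*$ avoids $N[C]\supseteq N(D)$, so $C^*\subseteq D^*$. Also, $D^*$ determines $D$. So if $(C_i)$ is strictly descending in $\cR(a,b)$, then $(C_i^*)$ is strictly ascending. Let $W=\bigcup_i C_i^*$. For large $i$ we have $\min W\in C_i^*$, and $C_i\subseteq W$ by Lemma~\ref{lem_chains}(ii). As $C_i$ and $C_i^*$ are disjoint, $\min C_i^*<\min C_i$. Every $D\in\cR(a,b)$ inside $C_i$ now satisfies $\min D^*\le\min C_i^*<\min C_i\le\min D$.
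\end{proof}

We call $(a,b)$, and also its core, \emph{preferred} if $K(a,b)\neq\emptyset$ and
\[
\min C<\min K(a,b)\quad\text{for all }C\in\cR(b,a).
\]
Preferred cores are late, as their opposite regions show. If neither $(a,b)$ nor $(b,a)$ is degenerate, then exactly one of them is preferred, namely the one whose core has the larger minimum.

The next lemma is the key to our construction. Its second half is the standard argument for the laminarity of smallest minimum cuts, cf.\ \cite{GH,Joo}. The well-order excludes the one case in which that argument fails.

\begin{lemma}\label{lem_cores}
Any two preferred cores are nested.
\end{lemma}

\begin{proof}
Let $K=K(a,b)$ and $L=K(c,d)$ be preferred. Suppose first that $d\in\partial K$ and $b\in\partial L$. By Lemma~\ref{lem_uncross}(iv) there are $C\in\cR(d,c)$ inside $K$ and $D\in\cR(b,a)$ inside $L$. This gives the contradiction
\[
\min K\le\min C<\min L\le\min D<\min K.
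\]

By symmetry we may therefore assume that $d\notin\partial K$. If $a\in\partial L$, then $K\subseteq L$ by Lemma~\ref{lem_uncross}(i) and the minimality of $K$. So let $a\notin\partial L$. If $c\notin\partial K$, then $K$ avoids $N[L]$ by Lemma~\ref{lem_uncross}(iii). So let $c\in\partial K$. If $b\notin\partial L$, then $L\subseteq K$ by Lemma~\ref{lem_uncross}(i) with the roles exchanged. Finally, if $b\in\partial L$, then $\ord K=\kappa(a,b)\le\ord L$. Hence $K\in\cR(c,d)$, and again $L\subseteq K$.
\end{proof}

\begin{lemma}\label{lem_compact}
Suppose that a vertex $v$ lies in preferred cores $K(a_i,b_i)$, $i\in\NN$, with $\kappa(a_i,b_i)\to\infty$. Then $(a_i)$ has a $\kappa$-convergent subsequence.
\end{lemma}

\begin{proof}
Otherwise, by completeness, $(a_i)$ has no Cauchy subsequence. Passing to a subsequence, we find $m$ with $\kappa(a_i,a_j)\le m<\kappa(a_i,b_i)$ for all $i\neq j$. By the remark after \eqref{eq_deg}, no pair $(a_i,a_j)$ is degenerate. Given $i\neq j$, we may thus assume that $K=K(a_i,a_j)$ is preferred. By Lemma~\ref{lem_cores}, $K$ is nested with $K(a_i,b_i)$. The end $a_i$ lives in both regions, so one includes the other. Since $\ord K\le m$, the end $b_i$ lives in $K$. Hence $K\supseteq K(a_i,b_i)\ni v$.

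So for any two of the infinitely many ends $a_i$, exactly one lives in some preferred core of order at most $m$ containing $v$. But there are only finitely many such cores, by Lemmas~\ref{lem_late} and~\ref{lem_cores}.
\end{proof}

\section{Tree-decompositions efficiently distinguishing pairs of ends}

We now prove the equivalence of (1) and (2) in Theorem~\ref{thm_main}, for arbitrary sets of pairs.

\begin{thm}\label{thm_eff}
For every set $\cP$ of pairs of ends of a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item Some tree-decomposition of finite adhesion efficiently distinguishes all pairs in $\cP$.
\item $V$ is the union of sets $U_0\subseteq U_1\subseteq\cdots$ such that for every $\{a,b\}\in\cP$ with $\kappa(a,b)>n$, some member of $\cR(a,b)\cup\cR(b,a)$ avoids $U_n$.
\item There is a nested, point-finite family of efficient regions that meets $\cR(a,b)\cup\cR(b,a)$ for every $\{a,b\}\in\cP$.
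\end{enumerate}
\end{thm}

\begin{proof}
For $(3)\Rightarrow(1)$, add $V$ to the family and apply Lemma~\ref{lem_td}.

For $(1)\Rightarrow(2)$, root the given tree-decomposition and let $U_n$ be the union of the parts of $T[n]$. If $\kappa(a,b)>n$, then an edge $e$ that efficiently distinguishes $a$ and $b$ is not in $T[n]$. One of the two ends orients $e$ away from the root, and \eqref{eq_subtree} applies.

For $(2)\Rightarrow(3)$, well-order $V$ so that every $U_n$ is an initial segment. Call a region $C$ \emph{admissible} if it is efficient, late, and avoids $U_{\ord C-1}$. A vertex of $U_n$ lies only in admissible regions of order at most $n$. So by Lemma~\ref{lem_late}, every nested family of admissible regions is point-finite.

Let $\{a,b\}\in\cP$ with $\kappa(a,b)=k$, and suppose that $(a,b)$ is preferred. By (2), some $C\in\cR(a,b)\cup\cR(b,a)$ avoids $U_{k-1}$. Either $K(a,b)\subseteq C$ or $\min C<\min K(a,b)$. In both cases $K(a,b)$ avoids $U_{k-1}$, so it is admissible. By Lemma~\ref{lem_cores} and Zorn's lemma, there is a maximal nested family $\cN$ of admissible regions that contains all these cores.

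It remains to consider a pair $\{a,b\}\in\cP$, with $\kappa(a,b)=k$ say, such that neither $(a,b)$ nor $(b,a)$ is preferred.

\begin{clm}
After exchanging $a$ and $b$ if necessary, $(a,b)$ is degenerate and there is $C_0\in\cR(a,b)$ such that all members of $\cR(a,b)$ inside $C_0$ are admissible.
\end{clm}

By (2) we may assume that some member of $\cR(a,b)$ avoids $U_{k-1}$. Suppose that $(a,b)$ is not degenerate. Then $K(a,b)$ avoids $U_{k-1}$. As it is not preferred, some $C\in\cR(b,a)$ has $\min C\ge\min K(a,b)$, and so avoids $U_{k-1}$ too. Moreover $(b,a)$ is degenerate, since otherwise one of the two pairs would be preferred. In this case we exchange $a$ and $b$. Now choose $C_0\in\cR(a,b)$ inside both a member that avoids $U_{k-1}$ and the member given by Lemma~\ref{lem_small}. This proves the claim.

\begin{clm}
Some $C\in\cR(a,b)$ inside $C_0$ is nested with all members of $\cN$.
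\end{clm}

We minimise the number of crossings, a device familiar from \cite{DunK,EKT}. Call $C\in\cR(a,b)$ a \emph{candidate} if $C$, and every member of $\cN$ that crosses $C$, is included in $C_0$.

Candidates exist. Indeed, the set $\cM$ of members of $\cN$ that meet $N(C_0)$ is finite. As $(a,b)$ is degenerate, some $C\in\cR(a,b)$ inside $C_0$ avoids $N(D)$ for all $D\in\cM$. By \eqref{eq_nested}, $C$ is nested with all members of $\cM$, and every other member of $\cN$ either lies in $C_0$ or does not touch $C_0$.

Every region that crosses $C$ meets $N(C)$, so only finitely many members of $\cN$ do. Choose a candidate $C$ that crosses as few as possible. Suppose that it crosses $D\in\cN$, where $D\in\cR(c,d)$. As $D\subseteq C_0$, we have $b\notin\partial D$. We define $C'\in\cR(a,b)$ by the first of the following cases that applies, using Lemma~\ref{lem_uncross}.
\begin{itemize}
\item If $c\in\partial C$, let $C'=C\cup D$.
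\item If $a\notin\partial D$, take $C'\subseteq C\setminus N[D]$.
\item If $d\notin\partial C$, take $C'\subseteq C\cap D$.
\item Otherwise $d$ lives in $C$ and $c$ does not, so $\ord D\le k$. As $a$ lives in $D$ and $b$ does not, we may take $C'=D$.
\end{itemize}
In each case $C'$ is nested with $D$, and we have $C'\subseteq C\cup D\subseteq C_0$ and $N(C')\subseteq N(C)\cup N(D)$.

Let $F\in\cN$ be nested with $C$; it is also nested with $D$. If $F$ avoids $N(C)\cup N(D)$, then it is nested with $C'$ by \eqref{eq_nested}. If $F$ meets $N(C)$, then $F\supseteq C$. Since $C$ meets $N(D)$, so does $F$, and hence $F\supseteq C\cup D\supseteq C'$. The case that $F$ meets $N(D)$ is symmetric. So $C'$ is a candidate that crosses fewer members of $\cN$ than $C$ does. This contradiction proves the claim.

The region $C$ just found is admissible, and so it lies in $\cN$ by maximality. Thus $\cN$ witnesses (3).
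\end{proof}

\section{Tree-decompositions distinguishing pairs of ends}

\begin{proof}[Proof of Theorem~\ref{thm_pairs}]
$(1)\Rightarrow(2)$: Root the given tree-decomposition $\cT$, and let $U_n$ be the union of the parts at height at most $n$. By \eqref{eq_subtree} and the remarks after it, $\partial U_n$ is the set of ends mapped to nodes of height at most $n$. So $\bigcup_n\partial U_n$ is the complement of the boundary of $\cT$. Given a non-empty $Y\subseteq\partial U_n$, choose $t\in f_\cT[Y]$ of maximum height. The set of ends mapped to $t$ or above $t$ is open. Its intersection with $Y$ is $Y\cap f_\cT^{-1}(t)$, which is non-empty and $\cP$-free.

$(2)\Rightarrow(1)$: Let $V=\bigcup_n U_n$, where each $Z_n^0:=\partial U_n$ is $\cP$-scattered. Obtain $Z_n^{\alpha+1}$ from $Z_n^\alpha$ by deleting all its relatively open $\cP$-free subsets, and take intersections at limit ordinals. These sets are closed and eventually empty. For a region $D$, let $n(D)$ be the least $n$ such that $U_n$ meets $D$. Let $\alpha(D)$ be the least $\alpha$ such that $Z_{n(D)}^\alpha\cap\partial D$ is $\cP$-free.

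We define the \emph{children} of $D$ by Lemma~\ref{lem_partition}, writing $n=n(D)$ and $\alpha=\alpha(D)$.
\begin{itemize}
\item If $\alpha=0$, we use $U=U_n$ and $\cO=\{\Omega\setminus Z_n^0\}$.
\item If $\alpha>0$, we use $U=\emptyset$, and let $\cO$ consist of all open sets $O\subseteq\Omega\setminus Z_n^\alpha$ such that $O\cap Z_n^\beta$ is $\cP$-free for some $\beta<\alpha$.
\end{itemize}
In both cases $\bigcup\cO=\Omega\setminus Z_n^\alpha$. So the ends that live in $D$ but in none of its children form the $\cP$-free set $Z_n^\alpha\cap\partial D$. Moreover, every child $C$ satisfies either $n(C)>n$, or $n(C)=n$ and $\alpha(C)<\alpha$. Hence $n(\cdot)$ tends to infinity along any infinite sequence of successive children.

Let $\cN$ consist of $V$ and all its descendants. This family is nested. The members that contain a given vertex of $U_m$, or in which a given end of $\partial U_m$ lives, form a sequence of successive children with $n(\cdot)\le m$. So there are only finitely many. Thus $\cN$ is point-finite, and the boundary of $\cT(\cN)$ is exactly $\Omega\setminus\bigcup_m\partial U_m$. It is displayed by Lemma~\ref{lem_td}, and the ends mapped to any one node form a $\cP$-free set. This proves (1) and completes the proof of the `moreover' part.

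$(1)\Rightarrow(3)$: Let $U_n$ be the union of the parts of $T[n]$. By \eqref{eq_subtree}, an edge that is oriented differently by two ends in $\partial U_n$ lies in $T[n]$. So $\kappa\le n$ on the pairs from $\cP$ in $\partial U_n$.

$(3)\Rightarrow(2)$: Let $\cP_k$ be the set of all pairs of ends with $\kappa\le k$. It satisfies (2) of Theorem~\ref{thm_eff}, with $U_n=\emptyset$ for $n<k$ and $U_n=V$ for $n\ge k$. So by $(1)\Rightarrow(2)$ we can write $V=\bigcup_m W_{k,m}$ with all $\partial W_{k,m}$ being $\cP_k$-scattered. If $U$ is one of the sets in (3), with bound $k$, then each $U\cap W_{k,m}$ has $\cP$-scattered boundary. These countably many sets cover $V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sets}]
Let $\cP$ be the set of all pairs from $\Psi$. If $Z$ is $\cP$-scattered, then every non-empty subset of $Z\cap\Psi$ has an isolated point. Conversely, let $Z\cap\Psi$ be scattered and $\emptyset\neq Y\subseteq Z$. Then either $Y$ avoids $\Psi$, or some relatively open subset of $Y$ contains exactly one end from $\Psi$. So $Z$ is $\cP$-scattered.

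If $\cP$ consists of the pairs across a bipartition, then $Y\ne\emptyset$ has no non-empty, relatively open, $\cP$-free subset precisely when both classes are dense in $Y$. Both assertions now follow from Theorem~\ref{thm_pairs}.
\end{proof}

\section{Tree-decompositions efficiently distinguishing sets of ends}

The following lemma is where the two conditions in Theorem~\ref{thm_main}(3) are combined.

\begin{lemma}\label{lem_local}
Suppose that $\Psi\subseteq\Omega$ can be distinguished and tears no two vertices. Then $V$ is the union of sets $W_0\subseteq W_1\subseteq\cdots$ with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $a,b\in\Psi$ and $(a,b)$ is degenerate, then $a$ lies in no $\partial W_n$.
\item For all $\omega\in\Psi$ and $n\in\NN$ there is $m\in\NN$ such that for any distinct $a,b\in\Psi$ with $\kappa(a,\omega),\kappa(b,\omega)>m$, one of $K(a,b)$ and $K(b,a)$ avoids $W_n$.
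\end{enumerate}
\end{lemma}

\begin{proof}
Call an end \emph{remote} if it lives in each of a sequence of regions $C_0,C_1,\dots$ such that every vertex lies in $C_i$ for only finitely many $i$. If $(a,b)$ is degenerate, then $a$ is remote.

We define a function $h_\omega\colon V\to\NN$ for every $\omega\in\Psi$. If $\omega$ is remote, fix a witnessing sequence and choose $h_\omega$ so that
\[
h_\omega(v)>i\quad\text{whenever }v\in C_i.
\]
If $\omega$ is not remote, choose $h_\omega$ so that
\begin{equation}\label{eq_h}
h_\omega(v)\ge\kappa(a,\omega)\quad\text{whenever }a\in\Psi\setminus\{\omega\}\text{ and }v\in K(a,\omega).
\end{equation}
To see that this is possible, suppose that some vertex $u$ lies in cores $K(a_i,\omega)$ with $a_i\in\Psi$ and $\kappa(a_i,\omega)\to\infty$. Since $\Psi$ does not tear $u$ from any vertex, every vertex lies in $K(\omega,a_i)$ for only finitely many $i$. As $\omega$ is not remote, no $(\omega,a_i)$ is degenerate, so these cores are regions in which $\omega$ lives. But then they show that $\omega$ is remote after all.

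By the proof of Theorem~\ref{thm_pairs}, $\Psi$ is distinguished by $\cT(\cN)$ for some nested, point-finite family $\cN\ni V$ of regions. Let $\Xi$ be the set of ends $\omega\in\Psi$ that are mapped to a node $D_\omega\in\cN$. The regions $D_\omega$ are distinct, so each vertex lies in only finitely many. Let $W_n$ be the set of vertices $v$ that lie in at most $n$ members of $\cN$ and satisfy
\[
h_\omega(v)\le n\quad\text{for all }\omega\in\Xi\text{ with }v\in D_\omega.
\]
These sets increase and exhaust $V$.

An end in $\Psi\setminus\Xi$ lives in infinitely many members of $\cN$, all but $n$ of which avoid $W_n$. A remote end $\omega\in\Xi$ lives in the set $C_n\cap D_\omega$, which avoids $W_n$. So every end in $\Psi\cap\partial W_n$ lies in $\Xi$ and is not remote. This proves (a).

For (b), suppose first that $\omega\notin\partial W_n$. Then $\omega$ lives in a region $D$ that avoids $W_n$. As $N(D)$ is finite and $\Psi$ tears no two of its vertices, there is $m\ge\ord D$ such that for all distinct $a,b\in\Psi$ with $\kappa(a,b)>m$, one of $K(a,b)$ and $K(b,a)$ avoids $N(D)$. If $\kappa(a,\omega),\kappa(b,\omega)>m$, then $\kappa(a,b)>m$, and $a$ and $b$ both live in $D$. So by \eqref{eq_nested}, the core that avoids $N(D)$ is included in $D$ and avoids $W_n$.

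Now let $\omega\in\partial W_n$, so that $\omega\in\Xi$ and \eqref{eq_h} holds. Choose $m\ge\max\{n,\ord{D_\omega}\}$ such that $h_\omega\le m$ on $N(D_\omega)$. Let $a\in\Psi\setminus\{\omega\}$ with $\kappa(a,\omega)>m$. Then $a$ lives in $D_\omega$, and $h_\omega>m$ on $K(a,\omega)$. Hence $K(a,\omega)$ avoids $N(D_\omega)$, is included in $D_\omega$, and therefore avoids $W_n$.

Given $a,b$ as in (b), the end $\omega$ cannot live both in a member of $\cR(a,b)$ and in its opposite. By symmetry, we may assume that there is $C\in\cR(a,b)$ with $\omega\notin\partial C$. Then $a\neq\omega$. By Lemma~\ref{lem_uncross}(i), every member of $\cR(a,\omega)$ includes a member of $\cR(a,b)$. So $K(a,b)\subseteq K(a,\omega)$, and this set avoids $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have $(1)\Leftrightarrow(2)$ by Theorem~\ref{thm_eff} and $(3)\Leftrightarrow(4)$ by Corollary~\ref{cor_sets}. The equivalence with (5) is Lemma~\ref{lem_represent} below.

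Given distinct $a,b\in\Psi^*$, there are $a',b'\in\Psi$ with $\kappa(a,a'),\kappa(b,b')>\kappa(a,b)$. Then $\kappa(a',b')=\kappa(a,b)$ and $\cR(a',b')=\cR(a,b)$, and likewise $\cR(b',a')=\cR(b,a)$. So replacing $\Psi$ by $\Psi^*$ affects neither (2) nor which vertices are torn. We may therefore assume that $\Psi=\Psi^*$.

$(2)\Rightarrow(3)$: By (1), $\Psi$ can be distinguished. Any two vertices lie in a common $U_n$, and whenever $\kappa(a,b)>n$, one of $K(a,b)$ and $K(b,a)$ avoids $U_n$. So the two vertices are not torn.

$(3)\Rightarrow(2)$: Take the sets $W_n$ from Lemma~\ref{lem_local}, and well-order $V$ so that they are initial segments. Let $\cK$ be the set of preferred cores $K(a,b)$ with $a,b\in\Psi$ and $K(b,a)\neq\emptyset$.

We claim that the members of $\cK$ containing a given vertex $v$ have bounded order. Suppose that $v\in W_n$ lies in such cores $K(a_i,b_i)$ with $\kappa(a_i,b_i)\to\infty$. Since $\min K(b_i,a_i)<\min K(a_i,b_i)\le v$, both cores of each pair meet $W_n$. By Lemma~\ref{lem_compact}, we may assume that $(a_i)$ $\kappa$-converges to an end $\omega$. Then so does $(b_i)$, and $\omega\in\Psi^*=\Psi$. This contradicts Lemma~\ref{lem_local}(b).

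Let $U_n$ be the set of vertices in $W_n$ that lie in no member of $\cK$ of order greater than $n$. These sets increase, and by the claim they exhaust $V$. Let $a,b\in\Psi$ be distinct with $\kappa(a,b)>n$. If $(a,b)$ is degenerate, then some member of $\cR(a,b)$ avoids $W_n\supseteq U_n$, by Lemma~\ref{lem_local}(a) and \eqref{eq_deg}. The same applies to $(b,a)$. If neither is degenerate, then one of the two cores lies in $\cK$, and so it avoids $U_n$.
\end{proof}

For the last step we contract subtrees as in \cite[Lemma~8.3]{KKP}, but only along edges of locally maximum order.

\begin{lemma}\label{lem_represent}
If $\Omega\neq\emptyset$ can be efficiently distinguished, then some tree-decomposition of finite adhesion both represents and efficiently distinguishes $\Omega$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm_eff}, $\Omega$ is efficiently distinguished by some $\cT=\cT(\cN)$ in which all members of $\cN\setminus\{V\}$ are efficient. Write $f=f_\cT$, and call the points of $f[\Omega]$ \emph{terminals}. All ends of $T$ are terminals by Lemma~\ref{lem_td}. The \emph{width} of a finite or infinite path in $T$ is the least order of its edges, or $\infty$ if it has none. The path between $f(a)$ and $f(b)$ has width $\kappa(a,b)$. As our regions are efficient,
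\begin{equation}\label{eq_width}
\text{every edge $e$ of $T$ lies on a path of width $|X_e|$ between two terminals.}
\end{equation}

Let $t$ be a non-terminal node. We show that the edges at $t$ have bounded order. If not, then by \eqref{eq_width} there are ends $\omega_i$ such that the path from $t$ to $f(\omega_i)$ has width greater than $i$. They form a Cauchy sequence, with $\kappa$-limit $\omega$ say. Let $e$ be the first edge on the path from $t$ to $f(\omega)$. For large $i$ we have $\kappa(\omega_i,\omega)>|X_e|$, so $e$ also lies on the path from $t$ to $f(\omega_i)$. Then $|X_e|>i$ for all large $i$, which is absurd.

Draw an \emph{arc} from $t$ along every edge of maximum order at $t$. By \eqref{eq_width} there are at least two. Following arcs without turning back, we thus get from $t$ a directed path to a terminal node or a directed ray. The orders of the edges do not decrease along directed paths.

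Choose a maximal family of disjoint directed rays. These rays and the terminal nodes are the \emph{seeds}. From every node outside the seeds there is a directed path to a seed; select the first arc of a shortest one. The seeds and the selected arcs form a spanning forest of $T$, with exactly one seed in each component $P$.

If a ray in $P$ avoids the seed, then it eventually runs against the selected arcs. The orders of its edges are then eventually non-increasing, hence eventually constant. So it has a tail that is a directed ray, contradicting maximality. Thus $P$ contains exactly one terminal, which is a node or an end. The path in $P$ from a node $t$ to this terminal is directed. So its width is at least the order of any edge at $t$.

Let $\cN'$ consist of the lowest nodes of the subtrees $P$. The tree of $\cT(\cN')$ arises from $T$ by contracting these subtrees. Exactly one end is mapped to each of its nodes, and it displays its boundary. So it represents $\Omega$.

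Finally, let $a\neq b$ be ends with $\kappa(a,b)=k$, and let $Q$ be the path in $T$ between $f(a)$ and $f(b)$. Suppose that all uncontracted edges of $Q$ have order greater than $k$. Each segment $Q\cap P$ runs between two points, each of which is the terminal of $P$ or is incident with an edge of order greater than $k$. Both points are joined to the terminal of $P$ by paths of width greater than $k$. So $Q\cap P$ has width greater than $k$, and hence so does $Q$. This contradiction shows that $\cT(\cN')$ distinguishes $a$ and $b$ efficiently.
\end{proof}

\section{Applications}

\subsection{Graphs with normal spanning trees}

\begin{cor}\label{cor_nst}
Let $G$ have a normal spanning tree; for instance, let $G$ be countable. Then $\Psi\subseteq\Omega$ can be efficiently distinguished if and only if it tears no two vertices.
\end{cor}

\begin{proof}
The levels of a normal spanning tree have empty boundary \cite{Jung}. Apply $(1)\Leftrightarrow(4)$ of Theorem~\ref{thm_main}.
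\end{proof}

If two vertices are torn, then for any well-order one of them lies in preferred cores of unbounded order. By Lemma~\ref{lem_compact}, there is then an end $\omega$ such that $\kappa(\omega,\cdot)$ is unbounded on $\Omega\setminus\{\omega\}$. A connected graph without a half-grid minor has a normal spanning tree, and each of its ends $\omega$ has finite combined degree, which bounds $\kappa(\omega,\cdot)$; see \cite[\S1.2]{AJKP}. So Corollary~\ref{cor_nst} includes the result of \cite{AJKP} that the ends of such graphs can be efficiently distinguished.

\subsection{Metrizable sets of ends}
An order tree $T$ is \emph{special} if it can be partitioned into countably many antichains. Its \emph{ray space} is the set of its non-empty down-closed chains without a maximum. The topology is generated by the sets $[t]=\{x\colon t\in x\}$ for $t\in T$ and their complements. Kurkofka and Pitz \cite[Theorem~1]{KP} proved that every end space is homeomorphic to the ray space of a special order tree.

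\begin{proof}[Proof of Theorem~\ref{thm_metric}]
(1) Closed subsets of metric spaces are $G_\delta$. Conversely, suppose that all closed subsets of $\Psi$ are $G_\delta$ in $\Psi$. A discrete subspace is open in its closure, so every discrete subspace of $\Psi$ is $F_\sigma$ in $\Psi$.

View $\Psi$ as a subspace of the ray space of a special order tree $T$. Let $T'$ be the set of nodes $t$ for which $[t]$ meets $\Psi$, and pick $x_t\in[t]\cap\Psi$ for each. For every antichain $A\subseteq T'$, the set $\{x_t\colon t\in A\}$ is discrete and hence $F_\sigma$ in $\Psi$. So $T'$ is a union of antichains $A_0,A_1,\dots$ such that each $Y_n=\{x_t\colon t\in A_n\}$ is closed in $\Psi$.

Define $g_n\colon\Psi\to A_n\cup\{*\}$ by sending $x$ to the element of $x\cap A_n$ if there is one, and to $*$ otherwise. We show that $g_n$ is locally constant. This is clear at points $x$ with $g_n(x)\neq *$. If $g_n(x)=*$, then $x\notin Y_n$. So $x$ has a neighbourhood
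\[
O=[s]\setminus\bigcup_{u\in F}[u]
\]
that avoids $Y_n$, where $s\in x$ and $F$ is a finite set of minimal elements of $T\setminus x$. Suppose that $O$ meets $[t]$ for some $t\in A_n$. Then $t$ is comparable with $s$, and $s<t$ as $t\notin x$. For $u\in F$ we have neither $u\le t$, as $O$ meets $[t]$, nor $t<u$, as $t\notin x$. Hence $[t]\subseteq O$, and so $x_t\in O$, a contradiction. Thus $g_n=*$ on $O\cap\Psi$.

Every set $[t]\cap\Psi$, and also its complement, is a preimage under some $g_n$. So the maps $g_n$ embed $\Psi$ in a countable product of discrete spaces, and $\Psi$ is metrizable.

(2) A completely metrizable subspace of a Hausdorff space is $G_\delta$ in its closure; see \cite[4.3.26 and 3.9.A]{Engelking}. For the converse we use the strong Choquet game on $\Psi$. In round $n$, the first player picks a point $x_n$ and an open neighbourhood $W_n$ of it inside the previous move. The second player answers with an open neighbourhood of $x_n$ inside $W_n$. She wins if the sets played have a common point. A metrizable space in which she has a winning strategy is completely metrizable \cite[Theorem~8.7]{Choquet}.

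Let $\Psi=\overline\Psi\cap\bigcap_n O_n$ with all $O_n\subseteq\Omega$ open. The second player answers with $\partial D_n\cap\Psi\subseteq W_n$, where $D_0\supseteq D_1\supseteq\cdots$ are regions with $x_n\in\partial D_n\subseteq O_n$. Call round $n$ \emph{new} if $n=0$ or $x_n\neq x_{n-1}$. In each new round she also picks a ray $R_n\in x_n$ in $D_n$. If $m$ is the previous new round, she chooses $D_n$ disjoint from $R_m$, takes an $R_m$--$D_n$ path $P_m$ in $D_m$, and lets $R_n$ start at the last vertex of $P_m$.

If there are only finitely many new rounds, then $(x_n)$ is eventually constant and she wins. Otherwise, the sets $(R_m\cup P_m)\setminus D_n\subseteq D_m$, for consecutive new rounds $m<n$, are disjoint and connected, and each sends an edge to the next. So some ray passes through them in order. Its end $\omega$ lives in every $D_n$ and is the limit of the $x_n$. Hence $\omega\in\overline\Psi\cap\bigcap_n O_n=\Psi$, and she wins again.

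(3) If $\Phi\supseteq\Psi$ is displayable, then $|G|_\Phi$ is metrizable by \cite[Theorem~1.2]{KKP}, and so is its subspace $|G|_\Psi$. Conversely, if $|G|_\Psi$ is metrizable, then its closed subset $\Psi$ is an intersection of open sets $O_n$. The sets $U_n=V\setminus O_n$ cover $V$, and their boundaries avoid $\Psi$. By Theorem~\ref{thm_pairs} with $\cP=\emptyset$, the set $\Omega\setminus\bigcup_n\partial U_n\supseteq\Psi$ is displayable.
\end{proof}

\subsection{Counterexamples}\label{sec_examples}
The locally finite examples in \cite{AJKP2,CHM,EKT} have torn vertices, by Corollary~\ref{cor_nst}. Without local finiteness there is a very short one.

\begin{exmp}
There is a countable graph whose ends tear two vertices.
\end{exmp}

\begin{proof}[Construction]
Take distinct vertices $v,w_1,w_2,\dots,y_1,y_2,\dots$, and put $S_n=\{w_1,\dots,w_n,y_n\}$. Join $v$ to all $w_i$. For each $n\ge1$ add a countably infinite clique $Q_n$, joined completely to $S_n\cup S_{n+1}$, and let $q_n$ be its end. For $n\ge2$, the set $S_n$ separates $q_{n-1}$ from $q_n$, and its vertices are adjacent to all of $Q_{n-1}\cup Q_n$. So it is the only efficient separator of these ends. We have $y_1\in C(S_n,q_{n-1})$ and $v\in C(S_n,q_n)$. Hence $y_1$ and $v$ are torn.
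\end{proof}

The other two examples are versions of the binary tree with tops, cf.\ \cite{Carmesin,KKP}. Suppose that $G$ contains the rooted binary tree $T_2$. Suppose also that for all but countably many rooted rays $R$ of $T_2$ there is a vertex $x_R$ with infinitely many neighbours on $R$, these vertices being distinct. Write $\omega_R$ for the end of $G$ containing $R$. For finite $X$, the component $C(X,\omega_R)$ includes all nodes above some $t\in R$. So $\omega_{R'}$ lives in it for every $R'$ through $t$, and it contains all but finitely many of the corresponding $x_{R'}$.

If $V=\bigcup_n U_n$, then by the Baire category theorem there are $n$ and a node $s$ such that the rays $R$ with $x_R\in U_n$ are dense among the rooted rays through $s$. It follows that
\begin{equation}\label{eq_baire}
\omega_R\in\partial U_n\quad\text{for all rooted rays $R$ through $s$.}
\end{equation}

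\begin{exmp}
There is a countable discrete set $\Psi$ of ends that can be distinguished and tears no two vertices, but cannot be efficiently distinguished.
\end{exmp}

\begin{proof}[Construction]
Add to $T_2$ a vertex $x_R$ for every rooted ray $R$, and an infinite clique $Q_s$ for every node $s$. Put $P(x_R)=V(R)$. For $u\in Q_s\cup\{s\}$, let $P(u)$ be the set of nodes on the path from the root to $s$. Join every vertex $u$ to all other vertices in $P(u)$. Let $\Psi$ consist of the ends $q_s$ of the cliques $Q_s$. This set is discrete, so it can be distinguished by Corollary~\ref{cor_sets}.

For $s\neq t$, the set $X=P(s)\cap P(t)$ is the only efficient separator of $q_s$ and $q_t$. If $u\in C(X,q_s)$ and $v\in C(X,q_t)$, then $X=P(u)\cap P(v)$. So $u$ and $v$ determine $\kappa(q_s,q_t)$, and $\Psi$ does not tear them.

On the other hand, $\kappa(q_s,\omega_R)\ge|P(s)|$ for all $s\in R$, so every $\omega_R$ lies in $\Psi^*$. The ends in \eqref{eq_baire} form a set without isolated points. Hence (4) of Theorem~\ref{thm_main} fails.
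\end{proof}

\begin{exmp}\label{ex_thin}
There is a graph in which every tree-decomposition of finite adhesion maps some thin end and some thick end to the same node or end of its tree.
\end{exmp}

\begin{proof}
In \cite[Example~10.7]{KKP}, tops are added to $T_2$ in such a way that $\omega_R$ is thin if the $0$--$1$ sequence of $R$ is eventually constant, while for all other $R$ the end $\omega_R$ is thick and $R$ has a top $x_R$. Both the thin and the thick ends are dense in the set of ends in \eqref{eq_baire}. So the condition for bipartitions in Corollary~\ref{cor_sets} fails.
\end{proof}

\end{document}
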